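\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cons}[thm]{Construction}
\newtheorem{setup}[thm]{Set up}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mu}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Complexity of membership in $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finitely generated subgroup of a finitely generated $3$--manifold group. We show that membership in $H$ can be decided in time $O(n\log^2 n)$, even though the distortion of $H$ may be double exponential. If $H$ is separable, membership can also be decided in logarithmic space. In contrast, the group of every non-geometric $3$--manifold has a finitely generated subgroup whose membership problem is $\mathsf P$--complete.
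\end{abstract}

\maketitle

\section{Introduction}

The membership problem, also called the generalized word problem, is one of the basic decision problems of group theory. Fix a group $G$ with a finite generating set $\mathcal S$, and a finitely generated subgroup $H$. The \emph{membership problem for $H$} asks whether a given word of length $n$ in $\mathcal S^{\pm1}$ represents an element of $H$. The distortion of $H$ tells us how long an expression in the generators of $H$ we may have to look for, so it bounds the cost of an exhaustive search. A better algorithm may avoid the search altogether. We study the following problem.

\begin{prob}\label{prob:main}
Let $H$ be a finitely generated subgroup of a $3$--manifold group. Can membership in $H$ be decided in polynomial time? How does its complexity depend on separability of $H$ and on the geometry of the manifold?
\end{prob}

Recall that $H$ is \emph{separable} if it is an intersection of finite index subgroups. By a \emph{non-geometric} manifold we mean a compact, connected, orientable, irreducible $3$--manifold, with empty or toroidal boundary, whose interior carries none of Thurston's eight geometries. Its JSJ tori cut it into hyperbolic and Seifert fibered \emph{blocks}. For geometric manifolds, Problem~\ref{prob:main} is answered by known structure theorems for subgroups (see Proposition~\ref{prop:geometric}). The difficulty lies in the non-geometric case.

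Friedl and Wilton \cite{FW} proved that membership in $3$--manifold groups is decidable, using the folding method of Kapovich--Weidmann--Myasnikov \cite{KWM}. Their proof gives no bound on the running time. Nguyen \cite{Nguyen}, extending his work with Hruska \cite{HN}, showed that a surface subgroup has linear, quadratic, exponential or double exponential distortion. Nguyen--Sun \cite{NS} obtained the same list for all finitely generated subgroups. Exhaustive search therefore takes at most triple exponential time, and we know of no better general bound in the literature. In Nguyen's most distorted examples, any algorithm that writes out its input as a word in the generators of $H$ needs double exponential time. Our main theorem answers Problem~\ref{prob:main}.

\begin{thm}[Complexity of membership in $3$--manifold groups]\label{thm:main}
Let $G$ be a finitely generated $3$--manifold group.
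\begin{enumerate}
\item\label{item:time} For every finitely generated $H\le G$, membership in $H$ is decidable in time $O(n\log^2n)$.
\item\label{item:space} For every finitely generated separable $H\le G$, membership in $H$ is decidable in space $O(\log n)$.
\item\label{item:hard} If $G$ is the fundamental group of a non-geometric manifold, then there is a finitely generated $H\le G$ whose membership problem is $\mathsf P$--complete.
\end{enumerate}
\end{thm}

The groups $G$ and $H$ are fixed throughout, as they are in the definition of distortion. We make no claim about the uniform problem, in which generators of $H$ are part of the input. That problem is $\mathsf P$--complete already in free groups \cite{AM}, where every fixed finitely generated subgroup has a logarithmic space algorithm. Efficient algorithms were known for special subgroups, such as parabolic subgroups \cite{CHR}, and the two upper bounds in Theorem~\ref{thm:main} match those for the word problem in rational matrix groups \cite{OS,LZ}.

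The idea behind all three parts comes from \cite{Nguyen}. Nguyen follows a path through the blocks of the universal cover and records its \emph{height} above the surface on each JSJ plane. At each step the height acquires an additive error and is multiplied by a rational number. The product of these numbers around a loop is the \emph{spirality} of Rubinstein--Wang \cite{RW}, Liu \cite{Liu} and Sun \cite{Sun20}. Thus the height grows at most exponentially, and the second exponential in the distortion appears only when the height is used as the exponent of a pseudo-Anosov map.

We replace Nguyen's estimates by an exact description of the change of height, valid for every finitely generated subgroup (Theorem~\ref{thm:crossing}). Heights have $O(n)$ binary digits, and the powers of the pseudo-Anosov maps never have to be evaluated. The exact description has a feature that the estimates do not see: the residue class of the height decides which piece of the surface comes next. For (\ref{item:time}) we handle this feedback by the recursion used in fast gcd algorithms \cite{Schonhage,SZ}. For (\ref{item:space}) we show that separability keeps the heights linear, so that they fit in $O(\log n)$ bits.

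For (\ref{item:hard}) we use the feedback to compute. We prescribe the spirality by perturbing fibrations, as Sun does in \cite{Sun19}, and we test the result with a version of the double spiral path of \cite{HN,Nguyen}. Computing with maps that are affine on residue classes goes back to Conway \cite{Conway}. Lohrey--Steinberg \cite{LS} and Kazachkov \cite{Kazachkov} use related arithmetic encodings to prove undecidability results for submonoids and subgroups of right-angled Artin groups. The usual encoding, by counter machines, is exponentially slow and does not give $\mathsf P$--hardness. We instead store a circuit in the ternary digits of the height and write to it through the binary digits.

Write $\mathsf L$ for the class of problems decidable in logarithmic space.

\begin{cor}\label{cor:dichotomy}
Assume $\mathsf L\ne\mathsf P$. A compact, connected, orientable, irreducible $3$--manifold with empty or toroidal boundary is geometric if and only if every finitely generated subgroup of its fundamental group has membership problem in $\mathsf L$.
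\end{cor}

\subsection{Overview}
Section~\ref{sec:prelim} collects tools from complexity theory and Bass--Serre theory. Section~\ref{sec:manifolds} recalls facts on $3$--manifolds and treats the geometric case. Heights are studied in Section~\ref{sec:heights}. The upper and lower bounds for non-geometric manifolds are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:together} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Algorithms run on deterministic multitape Turing machines, and completeness refers to logspace many-one reductions. Implied constants may depend on the fixed groups and subgroups, but never on the input. An algorithm is \emph{fast} if it takes time $O(n\log^2n)$ on inputs of length $n\ge2$. We write $\abs g$ for the length of a word $g$.

Two $n$--bit integers can be multiplied in time $\Mu(n)=O(n\log n)$ \cite{HvdH}. Division with remainder, and the computation of $n$ bits of a fixed algebraic number, take time $O(\Mu(n))$ by Newton's method \cite{BZ}. Iterated sums, iterated products and division of integers can be computed in logspace \cite{CDL}.

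\begin{rem}\label{rem:matrices}
Let $\K=\Q(\vartheta)$, where $\vartheta$ is an algebraic integer. We store an element of $\GL_d(\K)$ as a matrix over $\Z[\vartheta]$ together with an integer denominator. Its \emph{size} is the largest bit length of the integers involved. Size is subadditive up to an additive constant, and two matrices of size at most $m$ are multiplied in time $O(\Mu(m))$. Multiplying along a balanced binary tree evaluates a word in fixed matrices by a fast algorithm (compare \cite{OS}). So finitely generated subgroups of $\GL_d(\K)$ have a fast word problem. Every finitely generated linear group in characteristic zero has a logspace word problem \cite{LZ}.
\end{rem}

\begin{defn}
A subgroup is \emph{easy} if its membership problem has a fast algorithm and also has a logspace algorithm.
\end{defn}

\begin{lem}\label{lem:easy}
Let $K$ have finite index in a finitely generated group $G$.
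\begin{enumerate}
\item Let $H_0\le K$ have finite index in $H\le G$. A fast \textup(resp.\ logspace\textup) membership algorithm for $H_0$ in $K$ gives one for $H$ in $G$.
\item The kernel of a homomorphism $K\to\Z$ is easy in $G$.
\item If $G$ is linear over a number field, every retract of $K$ is easy in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
A finite automaton decides whether a word lies in $K$ and, if so, rewrites it in generators of $K$. Write $H=\bigcup_jH_0h_j$. Then $w\in H$ exactly when some $wh_j^{-1}$ lies in $H_0$, which proves (1). For (2), evaluate the homomorphism with a counter. For (3), an element $w\in K$ lies in the image of a retraction $r$ exactly when $w^{-1}r(w)=1$.
\end{proof}

Let $\mathcal G$ be a finite connected graph of finitely generated groups, each edge group being identified with $0$ or $\Z^2$. An oriented edge $e$ has an initial vertex $o(e)$, a reverse $\bar e$, and an embedding $\iota_e$ of its group in $G_{o(e)}$. In the fundamental groupoid we have $\iota_e(p)\,e=e\,\iota_{\bar e}(p)$. A \emph{path} is a word $g_0e_1g_1\cdots e_kg_k$, where the $e_i$ are consecutive edges and the \emph{syllables} $g_i$ are words in the generators of the appropriate vertex groups. It is \emph{reduced} if it has no subpath $eg\bar e$ with $g$ in the image of $\iota_{\bar e}$. Reduced paths lift to geodesics in the Bass--Serre tree.

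\begin{lem}\label{lem:reduce}
Suppose that the edge groups are undistorted in $\pi_1(\mathcal G)$. A path of length $n$ can be converted to an equivalent reduced path of length $O(n)$
\begin{enumerate}
\item by a fast algorithm, if each vertex group embeds in some $\GL_d(\K)$ so that its edge groups are unipotent;
\item in logspace, if $\pi_1(\mathcal G)$ has a logspace word problem.
\end{enumerate}
\end{lem}

\begin{proof}
There is a constant $C$ such that $\abs p\le C\ell$ whenever a path of length $\ell$ represents $\iota_e(p)$.

(1) The entries of $\iota_e(p)$ are polynomials in $p$. Conversely, the matrix logarithm expresses $p$ as a polynomial in the rational coordinates of those entries. So for a matrix of size $m$ we can decide whether it has the form $\iota_e(p)$, and find $p$, in time $O(\Mu(m))$.

Cut the input in half and reduce both halves recursively. Multiply the two syllables at the junction. As long as the middle syllable $g$ occurs in a subpath $g'eg\bar eg''$ with $g=\iota_{\bar e}(p)$, replace this subpath by the new middle syllable $g'\iota_e(p)g''$. Each syllable represents a subword of the input. We store its matrix and its list of factors. The factors are input letters and symbols $\iota_e(p)$, with $p$ in binary, and they stand for disjoint subwords. Hence a syllable representing a subword of length $\ell$ takes $O(\ell+1)$ bits, and expands to a word of length $O(\ell)$.

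Forming and testing a middle syllable costs $O(\Mu(\ell'+\ell''+2)+\Mu(\log n))$, where $\ell',\ell''$ are the lengths of the subwords represented by $g',g''$. During one merge, each syllable of the two halves is used at most once in this way. So the first terms add up to $O(n\log n)$ on each of the $O(\log n)$ levels of the recursion. There are $O(n)$ steps in all, since each replacement deletes two edges. The total is $O(n\log^2n)$.

(2) Scan the input from the left, copying vertex generators. On meeting an edge $e$, search for a subword $e\cdots\bar e$ starting there which equals $\iota_e(p)$ for some $\abs p\le Cn$. If there is one, output a word for $\iota_e(p)$ of length $O(\abs p)$ and skip the subword. Otherwise output $e$. The output is reduced, since any forbidden subpath would have been found by the search.
\end{proof}

A \emph{precover} of a graph of spaces $X$ is a connected graph of spaces $X'\to X$ built as follows. Take covers of vertex spaces of $X$, and join some elevations of the attaching maps in pairs by covers of the corresponding edge cylinders, using each elevation at most once. The next lemma is standard (compare \cite{Bass}).

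\begin{lem}\label{lem:precover}
A precover $X'\to X$ is $\pi_1$--injective, and it lifts to an embedding in the cover of $X$ corresponding to $\pi_1(X')$.
\end{lem}

\begin{proof}
The map of Bass--Serre trees is locally injective, hence injective. The map of universal covers is a homeomorphism on each vertex space and edge cylinder, so it is injective too. Now divide by $\pi_1(X')$.
\end{proof}

\section{Subgroups of $3$--manifold groups}\label{sec:manifolds}

We use \cite{AFW} as a general reference. The dichotomy below follows from tameness \cite{Agol04,CG} and the covering theorem \cite{Canary}. The retractions come from virtual specialness \cite{Agol13,Wise21,HW,CDW}.

\begin{thm}\label{thm:tame}
Let $\Gamma$ be the group of an orientable hyperbolic $3$--manifold of finite volume, and let $L\le\Gamma$ be finitely generated. Either $L$ is geometrically finite, in which case it is a retract of a finite index subgroup, or $L$ is a \emph{virtual fiber}: some finite index subgroup of $L$ is the kernel of the homomorphism $K\to\Z$ given by a fibration of a finite cover.
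\end{thm}

Finitely generated subgroups of free groups and of closed surface groups are also retracts of finite index subgroups, by theorems of M.~Hall and Scott \cite{Scott}.

\begin{prop}\label{prop:geometric}
Let $\Gamma$ be one of the following: the group of an orientable hyperbolic $3$--manifold of finite volume; $F\times\Z$ with $F$ free of finite rank \textup(possibly trivial\textup); the group of an orientable circle bundle over a closed orientable surface of positive genus; $\Z^2\rtimes\Z$ with Anosov monodromy. Then $\Gamma$ is linear over a number field, and every finitely generated subgroup $L\le\Gamma$ is easy.
\end{prop}

\begin{proof}
Linearity over a number field is well known in each case \cite{AFW}. For the first family, apply Theorem~\ref{thm:tame} and Lemma~\ref{lem:easy}.

In the next two families, $\Gamma$ is a central extension of a free or surface group $S$ by $\langle z\rangle\cong\Z$. If $L\cap\langle z\rangle=1$, then $L$ maps isomorphically to a virtual retract of $S$, so it is a virtual retract of $\Gamma$. Otherwise $L$ is the preimage of a subgroup of $\Gamma/\langle z^m\rangle$ for some $m>0$. The latter extension splits over a finite index subgroup of $S$. In both cases Lemma~\ref{lem:easy} applies.

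Finally let $\Gamma=\Z^2\rtimes\Z\le\GL_3(\Z)$. If $L\not\le\Z^2$, then $L\cap\Z^2$ is invariant under a nonzero power of the monodromy, so has rank $0$ or $2$. Then $L$ is a virtual retract. If $L\le\Z^2$, membership is given by fixed linear equations and congruences in the matrix entries. These are tested quickly by Remark~\ref{rem:matrices}, and in logspace by computing modulo small integers as in \cite{LZ}.
\end{proof}

\begin{defn}
A non-geometric manifold is \emph{good} if each of its Seifert fibered blocks is a product $\Sigma\times S^1$, with $\Sigma$ orientable and $\chi(\Sigma)<0$.
\end{defn}

\begin{rem}\label{rem:good}
Every non-geometric manifold has a good finite cover, and finite covers of good manifolds are good \cite{AFW}. A good manifold $N$ has the following properties.
\begin{enumerate}
\item\label{item:undistorted} The groups of the JSJ tori are undistorted in $\pi_1(N)$ \cite{Leeb,KL}.
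\item\label{item:acyl} The stabilizers of two distinct edges at a vertex of the Bass--Serre tree meet trivially if the block is hyperbolic, and in the fiber subgroup otherwise. Seifert fibers on the two sides of a JSJ torus are independent. Hence the fixed set of a nontrivial element has diameter at most $2$.
\item\label{item:unipotent} A hyperbolic block group is a lattice in $\PSL_2(\C)$ with entries in a number field. A Seifert block group is $F\times\langle z\rangle$, where we may take $F$ of finite index in $\PSL_2(\Z)$, with cusps corresponding to $\partial\Sigma$. Using the adjoint representation, and a $2\times2$ Jordan block for $z$, each block group embeds in some $\GL_d(\K)$ with unipotent boundary subgroups.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem:linear}
The group of every compact $3$--manifold is linear over $\C$. The last case was recently settled by Wise \cite{Wise26} and by Wu--Ye \cite{WY}. So these groups have a logspace word problem. We use this only for Theorem~\ref{thm:main}(\ref{item:space}).
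\end{rem}

\section{Membership is determined by heights}\label{sec:heights}

In this section we express membership as a chain of affine conditions on vectors in $\Z^2$, with one condition for each block that the input crosses.

\begin{setup}\label{setup}
Let $N$ be good, let $\mathcal G$ be its JSJ graph of groups, and let $H$ be a finitely generated subgroup of $G=\pi_1(\mathcal G,v_0)$. A path $x$ from $v_0$ to $o(e)$ determines an oriented edge $(x,e)$ of the Bass--Serre tree $\mathbf T$. Fix an edge $e_*$ starting at $v_0$ and an element $a_*\in G_{v_0}-\iota_{e_*}(\Z^2)$. Let $\mathbf T_H$ be the smallest $H$--invariant subtree containing $(1,e_*)$ and $(a_*,e_*)$. It has finitely many $H$--orbits of edges. The edge stabilizers in $H$ are finitely generated, so the vertex stabilizers are too.

For each orbit $\eps$ of oriented edges of $\mathbf T_H$, fix a representative $(x_\eps,e)$. We say that $\eps$ \emph{lies over} $e$. A \emph{state} is a pair $(\eps,p)$ with $p\in\Z^2$. It represents the coset
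\[
[\eps,p]=Hx_\eps\iota_e(p).
\]
An edge $(x,e)$ lies in $\mathbf T_H$ exactly when $Hx$ is represented by a state over $e$. Put
\[
H_\eps=\{\,p\mid[\eps,p]=[\eps,0]\,\},\qquad V_\eps=\Q^2/\Q H_\eps,
\]
and fix a norm on $V_\eps$. The \emph{height} of $(\eps,p)$ is the image $\bar p$ of $p$ in $V_\eps$. If $v$ is the terminal vertex of $e$, let $L_\eps=G_v\cap(x_\eps e)^{-1}H(x_\eps e)$. This group is finitely generated.
\end{setup}

Let $w$ be a reduced loop at $v_0$. We can choose $b,b'\in\{1,a_*\}$ so that
\begin{equation}\label{eq:path}
\bar e_*\,b^{-1}wb'\,e_*=e_1g_1e_2\cdots e_kg_ke_{k+1}
\end{equation}
is reduced. A \emph{run} is a sequence of states $(\eps_i,p_i)$, $1\le i\le k+1$, with $\eps_i$ over $e_i$, such that
\[
[\eps_1,p_1]=Hbe_*,\qquad[\eps_i,p_i]\,e_ig_i=[\eps_{i+1},p_{i+1}].
\]
It is \emph{accepting} if $[\eps_{k+1},p_{k+1}]=Hb'$. For each of the two values of $b$ we fix the initial state $(\eps_1,p_1)$ once and for all.

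\begin{lem}\label{lem:run}
If there is an accepting run, then $w\in H$. If $w\in H$, then every partial run extends to an accepting run.
\end{lem}

\begin{proof}
The $i$th state of any run represents $Hbe_*e_1g_1\cdots e_{i-1}g_{i-1}$. In particular the last one represents $Hwb'$, which gives the first assertion. If $w\in H$, then \eqref{eq:path} lifts to a geodesic whose first and last edges lie in $\mathbf T_H$. So all its edges do, and each of these cosets is represented by a state.
\end{proof}

The next lemma is a computable form of the estimate for geometrically finite pieces in \cite[Section~4]{Nguyen}.

\begin{lem}\label{lem:projection}
Let $\Gamma$ be a torsion-free nonuniform lattice in $\PSL_2(\R)$ or $\PSL_2(\C)$ with entries in a number field. Let $\iota\colon\Z^r\to P$ be an isomorphism onto a maximal parabolic subgroup. There is a fast algorithm assigning to each word $g$ a vector $\alpha(g)\in\Z^r$ of norm $O(\abs g+1)$, with the following property. For every geometrically finite $L\le\Gamma$, every $a\in\Gamma$ and every maximal parabolic subgroup $P'$, there is a finite set $B\subset\Z^r$ such that
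\[
\iota(p)g\in LaP'\ \text{ and }\ gP'g^{-1}\ne P\quad\Longrightarrow\quad p\in\alpha(g)+B+\iota^{-1}(L).
\]
\end{lem}

\begin{proof}
Work in the upper half space, conjugating so that $\iota(p)$ is the horizontal translation by a vector $\tau(p)$. Let $\pi$ be vertical projection, and let $o$ be the point at Euclidean distance $1$ above the origin. Choose a $\Gamma$--invariant family of disjoint horoballs at the parabolic points, missing $\Gamma o$. The orbit $\Gamma o$ lies below the horoball $\mathcal H$ at $\infty$. So orbit points at bounded hyperbolic distance have projections at bounded distance, and $\abs{\pi(go)}=O(\abs g+1)$.

In terms of matrix entries,
\[
\pi(go)=\frac{g_{11}\bar g_{21}+g_{12}\bar g_{22}}{\abs{g_{21}}^2+\abs{g_{22}}^2},
\]
and the denominator is bounded below because $go\notin\mathcal H$. Compute the matrix exactly by Remark~\ref{rem:matrices}, and then evaluate this expression with $O(\abs g+1)$ bits of precision. Rounding gives a vector $\alpha(g)$ with $\tau(\alpha(g))+\pi(go)$ bounded.

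\textbf{Claim:} $\pi(Lo)$ lies in a bounded neighborhood of $\tau(\iota^{-1}(L))$.

Let $l\in L$ with $\abs{\pi(lo)}$ large. The geodesic from $o$ to $lo$ enters $\mathcal H$, and leaves it at a point $y$ with $\abs{\pi(y)-\pi(lo)}$ bounded. A geometrically finite subgroup is relatively quasiconvex, so the part of this geodesic outside the horoballs stays uniformly close to $Lo$ \cite{Hruska}. Thus $y$ is uniformly close to both $Lo$ and $Po$. By \cite[Proposition~9.4]{Hruska} it is uniformly close to $(L\cap P)o$, proving the claim.

Now let $\iota(p)g\in laP'$ with $l\in L$. The points $lao$ and $\iota(p)go$ both belong to $\iota(p)gP'o$. This set lies on a horosphere at a fixed distance from a horoball of our family. That horoball is not $\mathcal H$, since $gP'g^{-1}\ne P$, so the horosphere has bounded Euclidean diameter. Hence $\pi(lo)$ is at bounded distance from $\tau(p)+\pi(go)$, and so from $\tau(p-\alpha(g))$. The claim completes the proof.
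\end{proof}

Suppose that $\eps,\eps'$ lie over consecutive edges $e,e'$ meeting at $v$. For a word $g$ in $G_v$ such that $ege'$ is reduced, put
\[
R(g)=\{\,(p,p')\in\Z^2\times\Z^2\mid[\eps,p]\,eg=[\eps',p']\,\}.
\]

\begin{thm}[Change of height]\label{thm:crossing}
A fast algorithm writes $R(g)$ as a union of boundedly many cosets $(s,s')+\Lambda$, where $\abs s+\abs{s'}=O(\abs g+1)$ and $\Lambda$ belongs to a fixed finite set of subgroups of $\Z^2\times\Z^2$. The image of $\Lambda$ in $V_\eps\times V_{\eps'}$ spans a subspace $\Q(u,u')$, where $u,u'$ are both zero or both nonzero. Write $D$ for the projection of $\Lambda$ to the first factor. There are three cases.
\begin{enumerate}
\item\label{item:fiber} The block is hyperbolic and $L_\eps$ is a virtual fiber. Then $D$ has finite index, and $V_\eps$ and $V_{\eps'}$ are one-dimensional.
\item\label{item:gf} The block is hyperbolic and $L_\eps$ is geometrically finite. Then $\Lambda=H_\eps\times H_{\eps'}$ and $u=u'=0$.
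\item\label{item:seifert} The block is Seifert fibered, with fiber $z=\iota_{\bar e}(f)=\iota_{e'}(f')$. Then $\Lambda=(H_\eps\times H_{\eps'})+\Z(f,f')$, and $u,u'$ are the images of $f,f'$.
\end{enumerate}
In cases \textup{(\ref{item:gf})} and \textup{(\ref{item:seifert})}, the group $D$ depends only on $\eps$, and every $s$ is at bounded distance from a vector depending only on $e$ and $g$.
\end{thm}

\begin{proof}
Write $\iota=\iota_{\bar e}$, $\iota'=\iota_{e'}$ and $L=L_\eps$, and let $P,P'$ be the images of $\iota,\iota'$. Since $ege'$ is reduced, $gP'g^{-1}\ne P$. A pair $(p,p')$ lies in $R(g)$ exactly when $\iota(p)g\iota'(-p')$ lies in $G_v\cap(x_\eps e)^{-1}Hx_{\eps'}$. If this set is empty, the union is empty and there is nothing to prove. Otherwise it is a coset $La$, independent of $g$, and
\[
R(g)=\{\,(p,p')\mid\iota(p)\,g\,\iota'(-p')\,a^{-1}\in L\,\}.
\]
Note that $\iota^{-1}(L)=H_\eps$ and $\iota'^{-1}(a^{-1}La)=H_{\eps'}$.

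\textbf{Case 1.} Take $\varphi\colon K\to\Z$ as in Theorem~\ref{thm:tame}. The coset $La$ is a finite union of cosets of $\ker\varphi$. We treat each separately, so consider $(\ker\varphi)a$. Choose $m>0$ such that $K$ contains $\iota(m\Z^2)$ and $a\iota'(m\Z^2)a^{-1}$. Let $\Lambda$ be the kernel of
\[
\ell\colon m\Z^2\times m\Z^2\to\Z,\qquad\ell(q,q')=\varphi(\iota(q))-\varphi(a\iota'(q')a^{-1}).
\]
Both terms are nonzero homomorphisms, because $\ker\varphi$ contains no $\Z^2$. This gives the assertions about $D$, $V_\eps$, $V_{\eps'}$, $u$ and $u'$.

Put $y=\iota(p)g\iota'(-p')a^{-1}$. Adding $(q,q')\in m\Z^4$ to $(p,p')$ does not affect whether $y\in K$, and when $y\in K$ it adds $\ell(q,q')$ to $\varphi(y)$. So for each $(p,p')\in\{0,\dots,m-1\}^4$ we test whether $y\in K$, compute $\varphi(y)=O(\abs g+1)$, and solve $\ell(q,q')=-\varphi(y)$. The solutions, if any, form a coset of $\Lambda$ with a representative of norm $O(\abs g+1)$.

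\textbf{Case 2.} The set $R(g)$ is invariant under $\Lambda=H_\eps\times H_{\eps'}$. If $(p,p')\in R(g)$, then $\iota(p)g\in LaP'$ and $\iota'(p')g^{-1}\in(a^{-1}La)a^{-1}P$. Two applications of Lemma~\ref{lem:projection} give
\[
R(g)\subset\bigl(\alpha(g),\alpha'(g^{-1})\bigr)+(B\times B')+\Lambda
\]
with $B,B'$ finite. We test each of these boundedly many cosets by applying Proposition~\ref{prop:geometric} to a word of length $O(\abs g+1)$.

\textbf{Case 3.} Here $G_v=F\times\langle z\rangle$. Complete $f,f'$ to bases $(c,f)$ and $(c',f')$ of $\Z^2$. Let $L_F$ be the projection of $L$ to $F$. Let $R_F(g)$ be the set of $(i,i')\in\Z^2$ such that
\[
y=\iota(ic)\,g\,\iota'(-i'c')\,a^{-1}
\]
projects into $L_F$. Finitely generated Fuchsian groups are geometrically finite. So the argument of Case~2 lists $R_F(g)$ as boundedly many cosets of a subgroup $\Lambda_F$, which is the image of the group $\Lambda$ in (\ref{item:seifert}) when the fiber coordinates are dropped.

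The set $R(g)$ is $\Lambda$--invariant because $z$ is central. Two of its elements with the same image in $R_F(g)$ differ by some $(jf,j'f')$ with $z^{j-j'}\in L$, and this vector lies in $\Lambda$. It therefore suffices to lift each listed representative $(i,i')$ to $R(g)$.

Since $L_F$ is free, there is a homomorphism $\psi\colon L_F\to\Z$ with $xz^{\psi(x)}\in L$ for all $x\in L_F$. It extends to a finite index subgroup of $F$, so a finite automaton with a counter evaluates it. This gives $j=O(\abs g+1)$ with $yz^{-j}\in L$. Take $s=ic$ and $s'=i'c'+jf'$. Finally, each of $u,u'$ vanishes exactly when $L\cap\langle z\rangle\ne1$.

The last sentence of the theorem holds because the vector $\alpha$ in Lemma~\ref{lem:projection} does not depend on $L$, $a$ or $P'$.
\end{proof}

\section{Complexity of membership in non-geometric $3$--manifolds}\label{sec:bounds}

In the first two subsections we keep Set up~\ref{setup}. By Lemma~\ref{lem:reduce} and Remarks~\ref{rem:good} and~\ref{rem:linear}, an input of length $n$ can be brought to the form \eqref{eq:path}, with $\sum_i(\abs{g_i}+1)=O(n)$, either by a fast algorithm or in logspace.

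\subsection{Upper bound on time}

Computing a run one step at a time could take quadratic time, since there may be order $n$ heights with order $n$ digits each. We avoid writing most of them down.

\begin{prop}\label{prop:time}
Membership in $H$ has a fast algorithm.
\end{prop}

\begin{proof}
For each $i\le k$ and each $\eps$ over $e_i$, list the \emph{moves} $(\eps',s,s',\Lambda)$ given by Theorem~\ref{thm:crossing} for $g_i$, as $\eps'$ ranges over the orbits lying over $e_{i+1}$. This takes total time $O(n\log^2n)$. For each $\Lambda$ fix a homomorphism $\sigma\colon D\to\Z^2$ with $(q,\sigma q)\in\Lambda$ for all $q\in D$, and extend it to a linear map of $\Q^2$. A move \emph{applies} to $p$ if $p-s\in D$. The state $(\eps,p)$ has a successor exactly when some move applies, and in that case
\begin{equation}\label{eq:move}
\bigl(\eps',\,s'+\sigma(p-s)\bigr)
\end{equation}
is a successor.

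Fix an integer $Q\ge2$, independent of the input, with the following properties.
\begin{itemize}
\item Each $Q\sigma$ is an integer matrix.
\item Each $D$ satisfies $\Q D\cap(D+Q\Z^2)=D$.
\item In cases (\ref{item:gf}) and (\ref{item:seifert}) of Theorem~\ref{thm:crossing}, if $s,\tilde s$ come from moves for the same $i$ and $\eps$, and $s-\tilde s\in D+Q\Z^2$, then $s-\tilde s\in D$.
\end{itemize}
Any sufficiently divisible $Q$ works. For the last property, the differences $s-\tilde s$ lie in a fixed finite set, and $D=\bigcap_Q(D+Q\Z^2)$.

Say that a move \emph{fits} $p$ if $p-s\in D+Q\Z^2$. This depends only on $p$ modulo $Q$, and it makes the vector in \eqref{eq:move} integral. If some move applies to $p$, then every move that fits $p$ applies to it. This follows from the second property in case (\ref{item:fiber}), and from the third in the other cases.

Define the \emph{trajectory} by starting at $(\eps_1,p_1)$ and always using the first move that fits. If none fits, pass to an extra value $\eps=\bot$, after which $p$ no longer changes. By Lemma~\ref{lem:run}, $w\in H$ if and only if the trajectory avoids $\bot$, every move it uses applies, and its last state represents $Hb'$. For each $D$ fix a nonnegative integral quadratic form $\delta$ whose zero set in $\Q^2$ is $\Q D$. A fitting move applies exactly when its \emph{defect} $\delta(p-s)$ is zero.

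The map in \eqref{eq:move} has the form $p\mapsto(Ap+t)/Q$ with $A,t$ integral. By induction, the moves used in $m$ consecutive steps depend only on the starting orbit $\eps$ and on $p$ modulo $Q^m$. For an interval $I$ of steps we define a procedure with input $\eps$ and $p\in\{0,\dots,Q^{\abs I}-1\}^2$. It returns the final orbit, the composite affine map $f_I$ of the moves used, and the sum $E_I$ of their defects, regarded as a quadratic polynomial in the starting vector.

For a single step, consult the list of moves. Otherwise cut $I$ into halves $I_1,I_2$. Call the procedure on $I_1$ with $p$ reduced modulo $Q^{\abs{I_1}}$. Then call it on $I_2$ with the orbit just returned and with $f_{I_1}(p)$ reduced modulo $Q^{\abs{I_2}}$. Return
\[
f_I=f_{I_2}\circ f_{I_1},\qquad E_I=E_{I_1}+E_{I_2}\circ f_{I_1}.
\]
We store these with denominators $Q^{\abs I}$ and $Q^{2\abs I}$. All the integers involved have $O(n_I)$ bits, where $n_I=\sum_{i\in I}(\abs{g_i}+1)$. So the work outside the recursive calls is $O(\Mu(n_I))$. The lists of moves are read once, from left to right. Summing over the $O(\log n)$ levels gives $O(n\log^2n)$.

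Run the procedure on $I=\{1,\dots,k\}$ with $\eps_1$ and the residue of $p_1$. Accept if the final orbit $\eps$ is not $\bot$, $E_I(p_1)=0$, and $[\eps,f_I(p_1)]=Hb'$. The last condition asks whether $\eps$ is a specified orbit and $f_I(p_1)$ lies in a specified coset of $H_\eps$.
\end{proof}

\subsection{Upper bound on space}

Nontrivial spirality obstructs separability \cite{RW,Liu,Sun20}. We give a direct proof of the form of this fact that we need.

\begin{lem}\label{lem:separable}
Let $E$ be an edge of $\mathbf T$ with stabilizer $P$. Let $y,c\in P$ satisfy $\langle y\rangle\cap H=1$ and $1\ne c\in H$. Let $\gamma\in H$ be hyperbolic, with axis containing $E$. Suppose that $\mu,\nu$ are coprime nonzero integers and
\[
Hy^{\nu m}\gamma=Hy^{\mu m}\quad\text{for all }m\in\Z.
\]
If $H$ is separable, then $\lambda=\mu/\nu$ equals $\pm1$.
\end{lem}

\begin{proof}
Suppose not. Inverting $\gamma$ if necessary, we may assume $\abs\nu>1$. Let $K\ge H$ have finite index in $G$, and identify the $\langle y\rangle$--orbit of the coset $K$ with $\Z/d$. The element $\gamma$ maps $\nu(\Z/d)$ bijectively to $\mu(\Z/d)$. Hence $\gcd(d,\nu)=\gcd(d,\mu)=1$, and $\gamma$ acts on $\Z/d$ as multiplication by $\lambda$. The element $c$ acts trivially on $\Z/d$. So $y\gamma^jc\gamma^{-j}y^{-1}\in K$ for every $j\in\Z$. By separability these elements lie in $H$.

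An elliptic element of $H$ fixes a vertex of $\mathbf T_H$. By Remark~\ref{rem:good}(\ref{item:acyl}), every edge $y\gamma^jE$ is therefore within distance $2$ of $\mathbf T_H$. These edges run along a line to infinity in both directions, so the whole line lies in $\mathbf T_H$. Thus the cosets $Hy\gamma^j$ lie in finitely many $P$--orbits. They are fixed by $c$, and $\langle y,c\rangle$ has finite index in $P$, so they lie in finitely many $\langle y\rangle$--orbits. Hence $Hy\gamma^j=Hy\gamma^iy^m$ for some $j>i\ge0$ and $m\in\Z$.

It follows that $\lambda^j-\lambda^i-m$ vanishes in $\Z/d$ for every $K$. This rational number is nonzero, as one sees from its valuation at a prime dividing $\nu$. If $d_0$ is its numerator, then $y^{d_0}$ lies in every $K$, and so in $H$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:linearheights}
If $H$ is separable, then all heights in a run are $O(n)$.
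\end{lem}

\begin{proof}
For each $i\le k$ choose a coset $(s_i,s_i')+\Lambda_i$ from Theorem~\ref{thm:crossing} containing $(p_i,p_{i+1})$. Then
\[
\bar p_i=\bar s_i+\rho_iu_i,\qquad\bar p_{i+1}=\bar{s}'_i+\rho_iu_i'
\]
for some $\rho_i\in\Q$. The pairs $(u_i,u_i')$ come from a fixed finite list, and we put $\rho_i=0$ when they vanish. It suffices to show $\rho_i=O(n)$. This is clear for $i=1$. For $i\ge2$, put $d_i=\abs{g_{i-1}}+\abs{g_i}+1$. Then $\rho_iu_i-\rho_{i-1}u_{i-1}'=O(d_i)$.

Call $i$ \emph{transparent} if $u_i\ne0$ and $u'_{i-1}=\xi_iu_i$ for some $\xi_i\ne0$. We get
\[
\rho_i=\xi_i\rho_{i-1}+O(d_i)\ \text{ if $i$ is transparent},\qquad\rho_i=O(d_i)\ \text{ otherwise}.
\]
If $i$ is transparent, then $V_{\eps_i}$ is one-dimensional. Indeed, if it were two-dimensional, both neighboring steps would be in case (\ref{item:seifert}), and $u'_{i-1},u_i$ would be independent fibers.

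\textbf{Claim:} If $i+1,\dots,j$ are transparent and $(\eps_i,u_i)=(\eps_j,u_j)$, with $i<j$, then $\lambda=\xi_{i+1}\cdots\xi_j$ equals $\pm1$.

Write $\iota=\iota_{e_i}$ and $X=[\eps_i,p_i]$. The loop $\gamma=e_ig_i\cdots e_{j-1}g_{j-1}\iota(p_i-p_j)$ fixes $X$ and is cyclically reduced. Write $\lambda=\mu/\nu$ in lowest terms. There are vectors $(q_l,q_l')\in\Lambda_l$ for $i\le l<j$, and $q\in\Z^2$ with $\bar q\ne0$, such that
\[
q_i-\nu q\in H_{\eps_i},\qquad q_{l}-q_{l-1}'\in H_{\eps_l}\ \ (i<l<j),\qquad q_{j-1}'-\mu q\in H_{\eps_i}.
\]
Indeed, these conditions have a rational solution by the definition of the $\xi_l$, and we may clear denominators. Adding multiples of $(q_l,q'_l)$ to $(p_l,p_{l+1})$ keeps it in $R(g_l)$. So $y=\iota(q)$ satisfies $Xy^{\nu m}\gamma=Xy^{\mu m}$ for all $m$. Now apply Lemma~\ref{lem:separable} to the stabilizer of $X$, which is a conjugate of $H$, taking for $c$ a generator of $\iota(H_{\eps_i})$. This proves the claim.

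There are finitely many pairs $(\eps_i,u_i)$. By the claim, any product of $\xi_i$ over consecutive transparent indices equals, up to sign, a product of boundedly many of its factors. Such products are therefore uniformly bounded, and $\rho_i=O(n)+O(\sum_ld_l)=O(n)$.
\end{proof}

\begin{prop}\label{prop:space}
If $H$ is separable, then membership in $H$ is decidable in logspace.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:run} and~\ref{lem:linearheights}, there is a constant $C$ such that every $w\in H$ has an accepting run with all $\abs{p_i}\le Cn$. Store only the current state. Find a successor by trying all $(\eps',p')$ with $\abs{p'}\le Cn$, and reject if there is none. Each trial asks whether a word of length $O(n)$ lies in a fixed coset $L_\eps a$ of a block group. This takes logspace by Proposition~\ref{prop:geometric}. Accept if the last state represents $Hb'$.
\end{proof}

\subsection{Lower bound}

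We first show that any spirality can be realized. The perturbation of fibrations in the proof follows an idea of Sun \cite{Sun19}.

\begin{prop}\label{prop:spirality}
Let $N$ be non-geometric, and let $\lambda_1,\dots,\lambda_k$ be positive rational numbers. Then $\pi_1(N)$ contains a multiple HNN extension
\[
G'=\langle\,A,t_1,\dots,t_k\mid xt_i=t_i\theta_i(x)\text{ for }x\in P_i\,\rangle
\]
for which there is a homomorphism $\varphi\colon A\to\Z$, with finitely generated kernel, such that $\varphi|_{P_i}\ne0$ and $\varphi\circ\theta_i=\lambda_i\varphi|_{P_i}$.
\end{prop}

\begin{proof}
Passing to a finite cover, assume that $N$ is good. If $N$ has a hyperbolic block, we may also assume that it fibers over the circle \cite{PW}. Choose a JSJ torus $T$ with blocks $M,M'$ on its two sides, taking $M$ hyperbolic if possible.

\textbf{Claim:} Some finite regular cover of $N$ has blocks $\hat M,\hat M'$ over $M,M'$, each with at least four boundary tori over the relevant side of $T$. If $M$ is hyperbolic, we can arrange that $H^1(\hat M;\Q)\to\bigoplus_{j=0}^2H^1(T_j;\Q)$ is onto for three of these tori $T_0,T_1,T_2$.

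The profinite topology of $\pi_1(N)$ induces the full profinite topology on each block group \cite{WZ,AFW}, and the required properties pass to further covers. So it suffices to find covers of $M$ and $M'$ separately. The first property can be arranged because $\pi_1(T)$ is separable and of infinite index in each block group. For the second, take three distinct conjugates of $\pi_1(T)$ in $\pi_1(M)$. By Klein's combination theorem, suitable finite index subgroups of them generate their free product, and this product is geometrically finite. It is a virtual retract by Theorem~\ref{thm:tame}. Hence any rational classes on its three factors extend to one fixed finite index subgroup. This proves the claim.

Fix three such tori $T_j\subset\partial\hat M$ and three such tori $T_j'\subset\partial\hat M'$. By regularity they are all the same cover of $T$. Take $k$ disjoint cycles of length $2m$, where $m$ is large. Label their vertices alternately by $\hat M,\hat M'$, and their edges alternately by $0,1$. For $i<k$, join an $\hat M$--vertex of the $i$th cycle to an $\hat M'$--vertex of the next by an edge labelled $2$. Glue copies of the blocks according to this graph, with an edge labelled $j$ joining $T_j$ to $T_j'$. By Lemma~\ref{lem:precover}, the resulting group $G'$ embeds in $\pi_1(N)$.

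Remove one edge labelled $1$ from each cycle. Let $A$ be the group of the remaining tree of spaces. Let $t_i$ be the edge removed from the $i$th cycle, oriented from $\hat M$ to $\hat M'$. We will choose a rational class with finitely generated kernel on each vertex group, nonzero on the incident tori. Say that an edge has \emph{ratio} $\lambda$ if, on its torus, the class from the $\hat M'$ side is $\lambda$ times the class from the $\hat M$ side. We need ratio $1$ on the tree and ratio $\lambda_i$ on $t_i$. The classes then define $\varphi\colon A\to\Q$, which we scale to be integral. Its kernel acts on the Bass--Serre tree of $A$ with finitely many edge orbits and finitely generated vertex stabilizers, so it is finitely generated.

\textbf{Case 1:} Both blocks are Seifert fibered, with fibers $z,z'$. A class on either block with value $1$ on its fiber has finitely generated kernel. Since there is a fourth boundary torus, its restrictions to the three chosen tori are otherwise arbitrary. On the torus of a tree edge, prescribe the values $(1,1)$ on $(z,z')$ from both sides. On the torus of $t_i$, prescribe $(1,\lambda_i^{-1})$ from the $\hat M$ side and $(\lambda_i,1)$ from the $\hat M'$ side.

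\textbf{Case 2:} $M$ is hyperbolic. The fibered class of $N$ restricts to a fibered class on each block and is nonzero on $T$. Pulling it back gives ratio $1$ on every edge. Fibered classes form an open set \cite{Thurston}. By the claim, we can perturb the class at each $\hat M$--vertex so that its edge labelled $1$ has any rational ratio in a neighborhood of $1$, while its other ratios stay equal to $1$. This neighborhood does not depend on $m$. For large $m$, choose the $m$ ratios on the $i$th cycle to have product $\lambda_i$. Now rescale the vertex classes so that all tree edges have ratio $1$. The alternating product of ratios around each cycle is unchanged, so $t_i$ has ratio $\lambda_i$.
\end{proof}

\begin{cons}\label{cons}
Write each integer as $h=3y+c$ with $c\in\{0,1,2\}$. Define five injective maps $\Z\to\Z$ by
\[
f_d(h)=\begin{cases}h+3&\text{if }c=d,\\h&\text{otherwise}\end{cases}\quad(d=0,1,2),\qquad f_3(h)=6y+c,\qquad f_4(h)=4y+c.
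\]
They satisfy $f_i(h+3)=f_i(h)+3\lambda_i$, where $(\lambda_0,\dots,\lambda_4)=(1,1,1,2,4/3)$. Apply Proposition~\ref{prop:spirality} to these five numbers, and multiply $\varphi$ by $3$. Let $A$ act on $\Z$ by $h\cdot a=h+\varphi(a)$. Then
\[
f_i(h\cdot x)=f_i(h)\cdot\theta_i(x)\quad\text{for }x\in P_i.
\]
Realize $G'$ by a graph of spaces with one vertex. The $A$--set $\Z$ defines a cover of the vertex space with finitely many components, each with group $\ker\varphi$. The map $f_i$ takes the finitely many $P_i$--orbits isomorphically to distinct $\theta_i(P_i)$--orbits. Attach covers of the edge cylinders accordingly. The component containing the point $0$ is a precover. Let $H\le G'$ be its fundamental group, based at $0$. It is finitely generated, being a finite graph of finitely generated groups.

For a positive word $\tau$ in $t_0,\dots,t_4$, let $f_\tau$ be the corresponding composite, read from left to right. The lift of $\tau$ starting at $0$ ends at $f_\tau(0)$. Lemma~\ref{lem:precover} therefore gives
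\begin{equation}\label{eq:spiral}
\tau\,t_0\,\tau^{-1}\in H\iff f_0(f_\tau(0))=f_\tau(0)\iff3\nmid f_\tau(0).
\end{equation}
\end{cons}

\begin{prop}\label{prop:hard}
Membership in the subgroup $H$ of Construction~\ref{cons} is $\mathsf P$--hard.
\end{prop}

\begin{proof}
A NOR circuit consists of sets $I(l)\subset\{1,\dots,l-1\}$ of size at most $2$, for $1\le l\le m$. Its values $x_l\in\{0,1\}$ are defined in order: $x_l=1$ exactly when $c_l=\sum_{j\in I(l)}x_j$ is zero. Deciding whether $x_m=0$ is $\mathsf P$--complete \cite{GHR}. Put
\[
z_i=\sum_{l=i}^m3^{l-i}\sum_{j\in I(l),\,j<i}x_j,\qquad W_i=\sum_{l\,:\,i\in I(l)}3^{l-i-1}.
\]
The ternary digits of $z_i$ record the inputs received so far by the gates $i,\dots,m$. We have $z_1=0$, $z_i\equiv c_i\pmod3$, and
\begin{equation}\label{eq:recursion}
z_{i+1}=(z_i-c_i)/3+x_iW_i.
\end{equation}

Let $U=4^{m+1}$, so that $U\equiv1\pmod3$. For $i<m$ and $c\in\{0,1,2\}$, define $0\le C_{i,c}<3^m$ by
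\begin{equation}\label{eq:constants}
4C_{i,c}+c\equiv\begin{cases}U^iW_i&\text{if }c=0,\\-c\,(U^i-U)/3&\text{if }c\ne0\end{cases}\pmod{3^m}.
\end{equation}
These numbers depend only on the wiring of the circuit, and not on its values.

Write $C_{i,0},C_{i,1},C_{i,2}$ in binary with $2m$ digits. Go through the positions from the most significant to the least. At each position write $t_3$, followed by the letters $t_d$ for which $C_{i,d}$ has digit $1$ there. Finish with $t_4$, and call the resulting word $\tau_i$. The maps $f_0,\dots,f_3$ do not change $c$. The map $f_3$ doubles $y$, and $f_d$ adds $1$ to $y$ when $c=d$. Hence
\[
f_{\tau_i}(3y+c)=4(4^my+C_{i,c})+c=Uy+4C_{i,c}+c.
\]
Let $h_1=0$ and $h_{i+1}=f_{\tau_i}(h_i)$.

\textbf{Claim:} $h_i\equiv U^{i-1}z_i\pmod{3^{m-i+1}}$ for $1\le i\le m$.

This holds for $i=1$. If it holds for some $i<m$, then $h_i=3y+c_i$ with
\[
Uy\equiv U^i\,\frac{z_i-c_i}3+c_i\,\frac{U^i-U}3\pmod{3^{m-i}}.
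\]
Add \eqref{eq:constants} with $c=c_i$. By \eqref{eq:recursion}, the result is $h_{i+1}\equiv U^iz_{i+1}\pmod{3^{m-i}}$. This proves the claim.

Let $\tau=\tau_1\cdots\tau_{m-1}$. Then $f_\tau(0)=h_m\equiv c_m\pmod3$. By \eqref{eq:spiral}, the word $\tau t_0\tau^{-1}$ lies in $H$ exactly when $x_m=0$. This word has length $O(m^2)$. It is computable in logspace, since $((3^m+1)/2)^2$ is an inverse of $4$ modulo $3^m$, and so \eqref{eq:constants} involves only a bounded number of iterated sums, iterated products and divisions.
\end{proof}

\section{Complexity of membership in arbitrary $3$--manifold groups}\label{sec:together}

It remains to pass from good manifolds and the groups of Proposition~\ref{prop:geometric} to all $3$--manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (\ref{item:time}) and (\ref{item:space}) together. By Lemma~\ref{lem:easy}, we may replace $(G,H)$ by $(K,H\cap K)$ for any finite index subgroup $K$, and this preserves separability. By Scott's core theorem, we may therefore assume that $G$ is the group of a compact orientable manifold. If the manifold has boundary, then $G$ is a retract of the group of its double, and we replace $G$ by that group. This also preserves separability, because $3$--manifold groups are residually finite and retracts of residually finite groups are separable.

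Now apply the prime decomposition and geometrization. The group of each prime summand has a finite index normal subgroup which is trivial, or is listed in Proposition~\ref{prop:geometric}, or is the group of a good manifold. Pass to the kernel of the map from $G$ to the product of the corresponding finite quotients. By the Kurosh theorem, we may assume that $G=G_1*\cdots*G_r$ with each $G_j$ of one of these types. Every finitely generated subgroup of $G_j$ has a fast membership algorithm, and a logspace one if it is separable, by Propositions~\ref{prop:geometric}, \ref{prop:time} and~\ref{prop:space}.

Represent each $G_j$ by its JSJ graph of groups if it comes from a good manifold, and by a single vertex otherwise. Join each of these graphs to a new base vertex with trivial group. Both parts of Lemma~\ref{lem:reduce} apply to the result. They turn the input into a reduced loop $w=y_1\cdots y_k$ of length $O(n)$, where each $y_i$ is an excursion into one factor.

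The subtree spanned by the $H$--orbit of the base vertex has finite quotient by $H$. So there is a fixed finite set $\mathcal C$ of cosets such that $Hy_1\cdots y_i\in\mathcal C$ for all $i$ whenever $w\in H$. For $Hx,Hx'\in\mathcal C$, the set of $y\in G_j$ with $Hxy=Hx'$ is either empty or a fixed coset of $G_j\cap x^{-1}Hx$. This subgroup is finitely generated by the Kurosh theorem, and it is separable in $G_j$ if $H$ is separable in $G$. We can therefore follow the cosets $Hy_1\cdots y_i$ using boundedly many membership tests for each $y_i$. We reject if they leave $\mathcal C$, and accept if the last one is $H$. The running times add up to $O(n\log^2n)$. In the separable case, the logspace tests give a logspace algorithm.

Part (\ref{item:hard}) follows from Proposition~\ref{prop:hard} and part (\ref{item:time}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
All finitely generated subgroups of the group of a geometric manifold are separable \cite{AFW}. Now apply parts (\ref{item:space}) and (\ref{item:hard}) of Theorem~\ref{thm:main}.
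\end{proof}

\begin{thebibliography}{KWM05}
\bibitem[Ago04]{Agol04} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.
\bibitem[Ago13]{Agol13} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).
\bibitem[AFW15]{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS, 2015.
\bibitem[AM84]{AM} J.~Avenhaus and K.~Madlener, \emph{The Nielsen reduction and P-complete problems in free groups}, Theoret. Comput. Sci. 32 (1984).
\bibitem[Bas93]{Bass} H.~Bass, \emph{Covering theory for graphs of groups}, J. Pure Appl. Algebra 89 (1993).
\bibitem[BZ10]{BZ} R.~Brent and P.~Zimmermann, \emph{Modern computer arithmetic}, Cambridge Univ. Press, 2010.
\bibitem[CG06]{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).
\bibitem[Can96]{Canary} R.~Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).
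\bibitem[CDW12]{CDW} E.~Chesebro, J.~DeBlois and H.~Wilton, \emph{Some virtually special hyperbolic 3-manifold groups}, Comment. Math. Helv. 87 (2012).
\bibitem[CDL01]{CDL} A.~Chiu, G.~Davida and B.~Litow, \emph{Division in logspace-uniform $\mathrm{NC}^1$}, Theor. Inform. Appl. 35 (2001).
\bibitem[CHR18]{CHR} L.~Ciobanu, D.~Holt and S.~Rees, \emph{The generalised word problem in hyperbolic and relatively hyperbolic groups}, J. Algebra 516 (2018).
\bibitem[Con72]{Conway} J.~H. Conway, \emph{Unpredictable iterations}, Proc. Number Theory Conf., Boulder, 1972.
\bibitem[FW16]{FW} S.~Friedl and H.~Wilton, \emph{The membership problem for 3-manifold groups is solvable}, Algebr. Geom. Topol. 16 (2016).
\bibitem[GHR95]{GHR} R.~Greenlaw, H.~J. Hoover and W.~Ruzzo, \emph{Limits to parallel computation: P-completeness theory}, Oxford Univ. Press, 1995.
\bibitem[HW08]{HW} F.~Haglund and D.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
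\bibitem[HH21]{HvdH} D.~Harvey and J.~van der Hoeven, \emph{Integer multiplication in time $O(n\log n)$}, Ann. of Math. 193 (2021).
\bibitem[Hru10]{Hruska} G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).
\bibitem[HN19]{HN} G.~C. Hruska and H.~T. Nguyen, \emph{Distortion of surfaces in graph manifolds}, Algebr. Geom. Topol. 19 (2019).
\bibitem[KWM05]{KWM} I.~Kapovich, R.~Weidmann and A.~Myasnikov, \emph{Foldings, graphs of groups and the membership problem}, Internat. J. Algebra Comput. 15 (2005).
\bibitem[KL98]{KL} M.~Kapovich and B.~Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998).
\bibitem[Kaz26]{Kazachkov} I.~Kazachkov, \emph{The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215.
\bibitem[Lee95]{Leeb} B.~Leeb, \emph{3-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. 122 (1995).
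\bibitem[LZ77]{LZ} R.~Lipton and Y.~Zalcstein, \emph{Word problems solvable in logspace}, J. ACM 24 (1977).
\bibitem[Liu17]{Liu} Y.~Liu, \emph{A characterization of virtually embedded subsurfaces in 3-manifolds}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[LS08]{LS} M.~Lohrey and B.~Steinberg, \emph{The submonoid and rational subset membership problems for graph groups}, J. Algebra 320 (2008).
\bibitem[Ngu19]{Nguyen} H.~T. Nguyen, \emph{Distortion of surfaces in 3-manifolds}, J. Topol. 12 (2019).
\bibitem[NS20]{NS} H.~T. Nguyen and H.~Sun, \emph{Subgroup distortion of 3-manifold groups}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem[OS25]{OS} A.~Olshanskii and V.~Shpilrain, \emph{Linear average-case complexity of algorithmic problems in groups}, J. Algebra (2025).
\bibitem[PW18]{PW} P.~Przytycki and D.~Wise, \emph{Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018).
\bibitem[RW98]{RW} J.~H. Rubinstein and S.~Wang, \emph{$\pi_1$-injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998).
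\bibitem[Sch71]{Schonhage} A.~Sch\"onhage, \emph{Schnelle Berechnung von Kettenbruchentwicklungen}, Acta Inform. 1 (1971).
\bibitem[Sco78]{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).
\bibitem[SZ04]{SZ} D.~Stehl\'e and P.~Zimmermann, \emph{A binary recursive gcd algorithm}, ANTS VI, Lecture Notes in Comput. Sci. 3076, 2004.
\bibitem[Sun19]{Sun19} H.~Sun, \emph{Non-LERFness of arithmetic hyperbolic manifold groups and mixed 3-manifold groups}, Duke Math. J. 168 (2019).
\bibitem[Sun20]{Sun20} H.~Sun, \emph{A characterization on separable subgroups of 3-manifold groups}, J. Topol. 13 (2020).
\bibitem[Thu86]{Thurston} W.~Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986).
\bibitem[WZ10]{WZ} H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010).
\bibitem[Wis21]{Wise21} D.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, 2021.
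\bibitem[Wis26]{Wise26} D.~Wise, \emph{Linearity of graph manifold groups}, arXiv:2610.13801.
\bibitem[WY26]{WY} X.~Wu and S.~Ye, \emph{3-manifold groups are linear}, arXiv:2610.17608.
\end{thebibliography}

\end{document}
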